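\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Kb}{{\mathcal K}^{\rm b}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\frn}{{\mathfrak n}}

\title[Zeros of $h$-polynomials in tilting theory]{Zeros of $h$-polynomials in tilting theory and the Neggers--Stanley conjecture for graded posets}
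\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{2-term silting complexes, gentle algebras, $h$-polynomials, real-rootedness, graded posets}

\begin{document}

\begin{abstract}
We study the $h$-polynomial of the simplicial complex of 2-term silting complexes of a $\tau$-tilting finite algebra. Aoki, Higashitani, Iyama, Kase and Mizuno asked whether it is always real-rooted, and whether it is always log-concave. We answer both questions in the negative. Real-rootedness fails even for representation-finite gentle algebras with convex $g$-polytope, whose $h$-polynomials can have any number of zeros in any open sector of the complex plane. Log-concavity fails with six simple modules, which is the least possible number. As an application, we disprove the Neggers--Stanley conjecture for naturally labelled graded posets.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the zeros of the polynomials that enumerate 2-term silting complexes. We begin with some history. Demonet, Iyama and Jasso showed that the 2-term presilting complexes of a $\tau$-tilting finite algebra $A$ with $n$ simple modules form a simplicial sphere $\Delta(A)$ of dimension $n-1$ \cite{DIJ}. In type $\bbA$, its $h$-polynomial $h_A(x)$ is a Narayana polynomial for path algebras, and an Eulerian polynomial for preprojective algebras \cite{Mi}. Asashiba, Mizuno and Nakashima \cite{AMN} proved that every Brauer tree algebra with $n$ edges has a convex $g$-polytope and satisfies
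$$h_A(x)=\sum_{j=0}^n\binom{n}{j}^2x^j,$$
which is a Legendre polynomial after a change of variable. All these polynomials have only real zeros, and so their coefficients are log-concave. Aoki, Higashitani, Iyama, Kase and Mizuno \cite[Section 3]{AHIKM} asked whether $h_A(x)$ is real-rooted for every $\tau$-tilting finite algebra, and whether it is at least log-concave.

Our examples for the first question are gentle algebras $A_\bi$ attached to words $\bi$ (Definition \ref{dfn:wiring}). The construction rests on two observations. The first is that the $g$-polytope of $A_\bi$ is convex, and that $h_{A_\bi}(x)$ is the numerator of a series counting integer flows (Theorem \ref{thm:flow}). The second is that repeating certain letters of $\bi$ a number of times proportional to $L$ turns each coefficient of this series into a sum of $L$-th powers. For large $L$ only the largest terms matter. With two different rates of repetition, we can arrange that a rescaling of $h_{A_\bi}(x)$ near the origin converges to $x^cF_{a,b,c}(x)$, where
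\begin{equation}\label{eq:F}
F_{a,b,c}(x):=\sum_{j\ge c}\binom{a}{j}\binom{b}{j}x^j .
\end{equation}
For $a=b$ and $c=0$ this is the polynomial of a Brauer tree. Cutting off the lowest terms can create non-real zeros.

By an \emph{open sector} we mean a non-empty open subset of $\bbC\setminus\{0\}$ that is closed under multiplication by positive reals. The two main results can be stated together.

\begin{thm}[Theorems \ref{thm:sector} and \ref{thm:six}]
\leavevmode
\begin{enumerate}
\item Let $S$ be an open sector and $N\ge1$. There is a connected representation-finite gentle algebra $A$ with convex $g$-polytope such that $h_A(x)$ has at least $N$ zeros in $S$.
\item For every $n\ge6$ there is a $\tau$-tilting finite algebra with $n$ simple modules whose $h$-vector satisfies $h_2^2<h_1h_3$. No such algebra exists for $n\le5$.
\end{enumerate}
\end{thm}

Gal \cite{Ga} showed that real-rootedness holds for flag spheres of dimension at most four and fails in higher dimensions. The last sentence of (2) follows from his theorem, and our algebras with six simple modules are in the spirit of his examples. Theorem \ref{thm:flow} is in substance a case of the correspondence between gentle algebras and flow polytopes in \cite{vB}, which builds on \cite{DKK}. We include a short direct proof.

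Our result has an application to posets. Label a finite poset $Q$ by $1,\dots,\#Q$ in an order-preserving way, and let $W_Q(x)$ count its linear extensions by number of descents. Neggers \cite{Ne} conjectured in 1978 that $W_Q(x)$ is real-rooted, and Stanley extended the conjecture to arbitrary labellings. Br\"and\'en \cite{Br1} disproved Stanley's version with the polynomials $F_{a,b,1}$, and we owe the idea of truncation to him. Stembridge \cite{Ste} disproved Neggers' version with posets that are not graded. For \emph{graded} posets, that is, those whose maximal chains all have the same length, $W_Q(x)$ is known to be unimodal \cite{RW} and $\gamma$-nonnegative \cite{Br2}. To the best of our knowledge, real-rootedness has remained open in this case.

\begin{cor}[Theorem \ref{thm:poset}]
The Neggers--Stanley conjecture is false for naturally labelled graded posets. Moreover, for every open sector $S$ and every $N\ge1$, there is a graded poset $Q$ such that $W_Q(x)$ has at least $N$ zeros in $S$.
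\end{cor}

We do not settle either question for symmetric algebras. Nor do we decide log-concavity for algebras with convex $g$-polytope or for graded posets.

\section{Preliminaries}

This section introduces the algebras we use and fixes the terminology on silting complexes. Throughout, $\Bbbk$ is an algebraically closed field, algebras are basic and finite dimensional over $\Bbbk$, and $\bbN=\{0,1,2,\dots\}$.

\subsection{Wiring algebras}

Let $d\ge2$, and let $\bi=(i_1,\dots,i_n)$ be a word in the letters $1,\dots,d-1$. We call $1,\dots,d$ the \emph{wires} and $1,\dots,n$ the \emph{positions}. We say that position $v$ \emph{lies on} the wires $i_v$ and $i_v+1$. Thus each position lies on one odd wire and one even wire.

\begin{dfn}\label{dfn:wiring}
Take the positions as the vertices of a quiver. Whenever $u<v$ are consecutive among the positions on a wire $w$, draw an arrow of \emph{colour} $w$. It goes from $u$ to $v$ if $w$ is odd, and from $v$ to $u$ if $w$ is even. The \emph{wiring algebra} $A_\bi$ is the path algebra of this quiver modulo all paths of length two whose arrows have different colours.
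\end{dfn}

The non-zero paths of $A_\bi$ are those of a single colour, so $A_\bi$ is finite dimensional. It is gentle, because each vertex has at most one incoming and one outgoing arrow of each of its two colours. Our convention is that a path from $u$ to $v$ gives a morphism $P_u\to P_v$ between indecomposable projective modules.

\begin{exm}
The word $(1,2,\dots,d-1)$ gives the path algebra of type $\bbA_{d-1}$ with alternating orientation. The word $(1,1)$ gives the Brauer tree algebra with two edges and multiplicity one, modulo its socle.
\end{exm}

\begin{dfn}
A \emph{flow of size $m$} on $\bi$ is a sequence $y^0,y^1,\dots,y^n$ in $\bbN^d$ such that each $y^v$ has coordinate sum $m$, and $y^v$ agrees with $y^{v-1}$ outside the coordinates $i_v$ and $i_v+1$. We write $Z_\bi(m)$ for the number of flows of size $m$.
\end{dfn}

\subsection{2-term silting complexes}

Let $A$ be an algebra with indecomposable projective modules $P_1,\dots,P_n$, and let $X=(X^{-1}\xrightarrow{\partial}X^0)$ be a 2-term complex in $\Kb(\proj A)$. A morphism $X^{-1}\to X^0$ is \emph{null-homotopic} if it has the form $s\partial+\partial s'$ with $s\in\End(X^0)$ and $s'\in\End(X^{-1})$. The complex $X$ is \emph{presilting} if $\Hom(X,X[1])=0$, that is, if every morphism $X^{-1}\to X^0$ is null-homotopic. It is \emph{silting} if it also has $n$ non-isomorphic indecomposable summands. Its \emph{$g$-vector} is $[X^0]-[X^{-1}]\in K_0(\proj A)=\bbZ^n$.

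If $\partial$ lies in the radical, then $X$ is indecomposable in $\Kb(\proj A)$ exactly when it is indecomposable as a complex. We also use the following facts.

\begin{prp}[{\cite[Theorems 2.10, 3.2, 5.1 and 5.5]{AIR}}]\label{prp:AIR}
\leavevmode
\begin{enumerate}
\item A 2-term presilting complex is determined up to isomorphism by its $g$-vector.
\item Every 2-term presilting complex is a summand of a 2-term silting complex.
\item The $g$-vectors of the indecomposable summands of a basic 2-term silting complex form a basis of $\bbZ^n$.
\end{enumerate}
\end{prp}

\subsection{Simplicial complexes and $g$-polytopes}

The vertices of $\Delta(A)$ are the isoclasses of indecomposable 2-term presilting complexes. A set of vertices is a face if its direct sum is presilting. This is a condition on pairs, so $\Delta(A)$ is flag. The algebra $A$ is \emph{$\tau$-tilting finite} if $\Delta(A)$ is finite. In that case $\Delta(A)$ is a sphere of dimension $n-1$ \cite[Theorem 5.4]{DIJ}, and we set
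$$h_A(x)=\sum_{j=0}^nh_jx^j:=\sum_{F\in\Delta(A)}x^{\#F}(1-x)^{n-\#F}.$$
Since $h_j=h_{n-j}$, this agrees with the convention of \cite{AMN}. Each basic 2-term silting complex gives a simplex, spanned by the origin and the $g$-vectors of its indecomposable summands. The union of these simplices is the \emph{$g$-polytope} $\calP(A)$.

We compute $h_A(x)$ with the next lemma, a form of the Ehrhart series formula of \cite{AHIKM}.

\begin{lem}\label{lem:count}
Suppose that each $\theta\in\bbZ^n$ is the $g$-vector of a 2-term presilting complex that is a direct sum of $\ell(\theta)$ indecomposable complexes, counted with multiplicity. Suppose also that $\ell(\theta)=1$ for only finitely many $\theta$. Then $A$ is $\tau$-tilting finite, and
$$\sum_{\theta\in\bbZ^n}x^{\ell(\theta)}=\frac{h_A(x)}{(1-x)^n}.$$
If $\ell$ extends to a continuous positively homogeneous function on $\bbR^n$, then $\calP(A)=\{\theta\in\bbR^n\mid\ell(\theta)\le1\}$.
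\end{lem}

\begin{proof}
By Proposition \ref{prp:AIR}(1), the $g$-vector gives a bijection from the isoclasses of all 2-term presilting complexes to $\bbZ^n$. The indecomposable ones correspond to the $\theta$ with $\ell(\theta)=1$, so $\Delta(A)$ is finite. A presilting complex is the same as a face $F$ together with a positive multiplicity for each vertex of $F$. Hence the series equals $\sum_F(x/(1-x))^{\#F}$, which is the formula.

The cones of the 2-term silting complexes are finite in number and cover $\bbZ^n$, so they cover $\bbR^n$. On such a cone, $\ell$ is the sum of the coordinates in the basis of Proposition \ref{prp:AIR}(3). This holds at lattice points by definition, and everywhere by homogeneity and continuity. The last claim follows.
\end{proof}

\section{Convexity of the polytopes}

In this section we determine all 2-term presilting complexes over a wiring algebra. For a wire $w$ and $\theta\in\bbR^n$, set
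\begin{gather*}
\sigma_{w,v}(\theta):=(-1)^{w-1}\sum_{u\le v,\ u\text{ on }w}\theta_u\qquad(0\le v\le n),\\
\ell_w(\theta):=\max_{0\le v\le n}\sigma_{w,v}(\theta),\qquad
\ell(\theta):=\sum_{w=1}^d\ell_w(\theta).
\end{gather*}
The function $\ell$ is convex and positively homogeneous. Our goal is the following theorem.

\begin{thm}\label{thm:flow}
The algebra $A_\bi$ is representation-finite, its $g$-polytope is the convex set $\{\ell\le1\}$, and
$$\sum_{m\ge0}Z_\bi(m)x^m=\frac{h_{A_\bi}(x)}{(1-x)^{n+d}}.$$
\end{thm}

We first relate $\ell$ to flows.

\begin{lem}\label{lem:flows}
We have $\sum_{m\ge0}Z_\bi(m)x^m=(1-x)^{-d}\sum_{\theta\in\bbZ^n}x^{\ell(\theta)}$.
\end{lem}

\begin{proof}
Given a flow, let $\theta_v$ be the amount by which the odd wire at position $v$ decreases in step $v$. The even wire increases by the same amount, so $y^v_w=y^0_w-\sigma_{w,v}(\theta)$. Hence flows correspond bijectively to pairs $(\theta,y^0)\in\bbZ^n\times\bbN^d$ with $y^0_w\ge\ell_w(\theta)$ for all $w$.
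\end{proof}

Fix $\theta\in\bbZ^n$. For each wire $w$, make a stack of $\ell_w(\theta)$ tokens. For $v=1,\dots,n$ in turn, transfer $|\theta_v|$ tokens between the two stacks at position $v$. The tokens go one at a time, from the top of one stack to the top of the other. They go from the odd stack to the even stack if $\theta_v>0$, and the other way if $\theta_v<0$. By the definition of $\ell_w$, we never need a token from an empty stack. Also each stack is empty at some moment, so every token is transferred at least once.

We call each single transfer a \emph{move}, and we order the moves in time. For a move $\mu$ at position $v$, let $P_\mu$ be a copy of $P_v$. Place it in degree $0$ if $\theta_v>0$ and in degree $-1$ if $\theta_v<0$. The direct sums of these modules are the terms $X^0$ and $X^{-1}$.

A \emph{pair on $w$} is a pair $(\pi,\rho)$ of moves with $\pi<\rho$, such that $\pi$ puts a token on the stack $w$ and $\rho$ takes a token off it. The two moves are then at different positions. The path of colour $w$ between these positions gives a morphism $P_\pi\to P_\rho$ if $w$ is odd, and $P_\rho\to P_\pi$ if $w$ is even. In both cases it is a morphism $X^{-1}\to X^0$, which we denote by $\phi_w(\pi,\rho)$. These morphisms form a basis of $\Hom(X^{-1},X^0)$.

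A pair is \emph{matched} if it consists of two consecutive moves of one token. Let $\partial$ be the sum of the $\phi_w(\pi,\rho)$ over all matched pairs. The complex $X(\theta):=(X^{-1}\xrightarrow{\partial}X^0)$ has $g$-vector $\theta$.

\begin{lem}\label{lem:presilting}
The complex $X(\theta)$ is presilting.
\end{lem}

\begin{proof}
Call a pair $(\pi,\rho)$ on $w$ \emph{forward} if the token moved by $\pi$ has a next move $\rho'$ with $\rho'\le\rho$. Call it \emph{backward} if the token moved by $\rho$ has a previous move $\pi'$ with $\pi'\ge\pi$. If a pair is not forward, then the token of $\pi$ is still on the stack after $\rho$. The token of $\rho$ then lay above it, and so arrived after $\pi$. Thus every pair is forward or backward.

We show that $\phi_w(\pi,\rho)$ is null-homotopic for forward pairs, by descending induction on $\rho$. Both $\rho'$ and $\rho$ take a token off $w$, so they lie in the same degree. Let $s$ be the morphism between $P_{\rho'}$ and $P_\rho$ given by the path of colour $w$, which is trivial if the two moves are at the same position. If $w$ is odd, then $s\colon P_{\rho'}\to P_\rho$ is in degree $0$, and we consider $s\partial$. If $w$ is even, then $s\colon P_\rho\to P_{\rho'}$ is in degree $-1$, and we consider $\partial s$.

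This composite has one term for each matched pair containing $\rho'$. The pair $(\pi,\rho')$ on $w$ contributes $\phi_w(\pi,\rho)$. There is at most one other such pair, say $(\rho',\rho'')$ on the second wire $w'$ at the position of $\rho'$. If $s$ is a non-trivial path, this pair contributes $0$, because the colours $w$ and $w'$ differ. If $s$ is trivial, it contributes $\phi_{w'}(\rho,\rho'')$. In that case the token put on $w'$ by $\rho$ is equal to, or lies above, the token put there by $\rho'$. It therefore leaves no later than $\rho''$. So $(\rho,\rho'')$ is a forward pair with $\rho''>\rho$, and the induction hypothesis applies.

Backward pairs are treated in the same way, by ascending induction on $\pi$, with $s$ the path of colour $w$ between $P_\pi$ and $P_{\pi'}$. Here the only possible extra term is $\phi_{w'}(\pi'',\pi)$, where $\pi$ and $\pi'$ are at the same position and $(\pi'',\pi')$ is matched on $w'$. The token taken off $w'$ by $\pi$ was equal to, or above, the token taken off by $\pi'$. So $(\pi'',\pi)$ is a backward pair with $\pi''<\pi$.
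\end{proof}

\begin{lem}\label{lem:summands}
The complex $X(\theta)$ is a direct sum of $\ell(\theta)$ indecomposable complexes.
\end{lem}

\begin{proof}
The moves of a token $t$ span a direct summand $X_t\ne0$, and $X(\theta)$ is the sum of these $\ell(\theta)$ summands. The moves of $t$ are at distinct positions, so the modules $P_\mu$ in $X_t$ are pairwise non-isomorphic.

Suppose that $X_t=Y\oplus Y'$ as complexes. Then each $P_\mu$ occurs in exactly one of $Y$ and $Y'$. Let $(\pi,\rho)$ be a matched pair of $t$ on $w$, and tensor with the quotient of $A_\bi$ by all arrows of colours other than $w$. Then $X_t$ acquires an indecomposable summand whose two terms are the reductions of $P_\pi$ and $P_\rho$. By the Krull--Schmidt theorem, $P_\pi$ and $P_\rho$ both occur in $Y$ or both in $Y'$. This holds for any two consecutive moves of $t$, so $Y=0$ or $Y'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
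By Lemma \ref{lem:flows}, only finitely many $\theta$ have $\ell(\theta)=1$. By Lemmas \ref{lem:presilting} and \ref{lem:summands}, Lemma \ref{lem:count} applies. It shows that $A_\bi$ is $\tau$-tilting finite and describes its $g$-polytope. Together with Lemma \ref{lem:flows}, it gives the formula. Finally, a $\tau$-tilting finite gentle algebra is representation-finite \cite{Pl}.
\end{proof}

\section{Ladders and zeros of $h$-polynomials}

We now choose the word $\bi$ so as to control the zeros of $h_{A_\bi}(x)$ near the origin. We prove the following, where zeros are counted with multiplicity.

\begin{thm}\label{thm:sector}
For every open sector $S$ and every $N\ge1$, there is a word $\bi$ such that $A_\bi$ is connected and $h_{A_\bi}(x)$ has at least $N$ zeros in $S$.
\end{thm}

Fix integers $1\le c\le a\le b$, and put $d:=3(a+b+2c)$. Divide $\{1,\dots,a+b+2c\}$, from left to right, into intervals $I,J',I',J$ of sizes $a,c,c,b$. Set
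$$p_r:=2\quad(r\in I\cup J),\qquad p_r:=3\quad(r\in I'\cup J').$$
For $L\in\bbN$, the $r$-th \emph{ladder} is the word that repeats the letter $3r-2$ exactly $p_rL$ times. It involves only the wires $3r-2$ and $3r-1$, which we call the $r$-th \emph{block}. Define
$$\bi(L):=(\text{ladders with }r\in I\cup I')\,(1,2,\dots,d-1)\,(\text{ladders with }r\in J'\cup J),$$
where the ladders in each group are written in increasing order of $r$. This word has length $n(L)=(2a+2b+6c)L+d-1$. Its algebra is connected, since the middle part is connected and every position shares a wire with it.

For $y\in\bbN^d$ write $\bar y_r:=y_{3r-2}+y_{3r-1}$. We call $(y,z)\in\bbN^d\times\bbN^d$ \emph{admissible of size $m$} if $y$ and $z$ both have coordinate sum $m$ and
\begin{equation}\label{eq:adm}
z_1+\dots+z_j\le y_1+\dots+y_{j+1}\qquad(1\le j<d).
\end{equation}
For such a pair we set
$$\omega(y,z):=\prod_{r\in I\cup I'}(\bar y_r+1)^{p_r}\prod_{r\in J'\cup J}(\bar z_r+1)^{p_r}.$$

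\begin{lem}\label{lem:powers}
We have $Z_{\bi(L)}(m)=\sum\omega(y,z)^L$, where the sum runs over the admissible pairs of size $m$.
\end{lem}

\begin{proof}
Let $y$ and $z$ be the states of a flow just before and just after the middle part. After the letter $j$ of the middle part, the state must be
$$\Big(z_1,\dots,z_j,\ \sum_{i\le j+1}y_i-\sum_{i\le j}z_i,\ y_{j+2},\dots,y_d\Big).$$
So there is one way to pass from $y$ to $z$ if \eqref{eq:adm} holds, and none otherwise. Working backwards from $y$, each letter of the $r$-th ladder allows $\bar y_r+1$ choices for the previous state. Working forwards from $z$, each letter of the $r$-th ladder allows $\bar z_r+1$ choices for the next state.
\end{proof}

The exponents $2$ and $3$ are chosen for the next lemma. In a pair of largest weight, each block with exponent $2$ is free to carry one unit or none, while each block with exponent $3$ must carry exactly one.

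\begin{lem}\label{lem:extremal}
For an admissible pair of size $m$, put $\eta(y,z):=\omega(y,z)/(4^c16^m)$.
\begin{enumerate}
\item Either $\eta(y,z)=1$ or $\eta(y,z)\le27/32$.
\item The number of admissible pairs of size $m$ with $\eta(y,z)=1$ is $4^m\binom{a}{m-c}\binom{b}{m-c}$ if $m\ge2c$, and is $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y^*$ be the sum of the coordinates of $y$ outside the blocks in $I\cup I'$. Then $\eta(y,z)$ is the product of
$$4^{-y^*}\prod_{r\in I}\frac{(\bar y_r+1)^2}{4^{\bar y_r}}\prod_{r\in I'}\frac{(\bar y_r+1)^3}{2\cdot4^{\bar y_r}}$$
and the corresponding expression for $z$, $J$ and $J'$. For $s=0,1,2,3,\dots$ we have
$$\frac{(s+1)^2}{4^s}=1,\ 1,\ \frac9{16},\ \frac14,\ \dots,\qquad
\frac{(s+1)^3}{2\cdot4^s}=\frac12,\ 1,\ \frac{27}{32},\ \frac12,\ \dots,$$
and both sequences decrease from $s=1$ on. So each factor is either $1$ or at most $27/32$.

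(2) By the above, $\eta(y,z)=1$ exactly when two conditions hold:
\begin{itemize}
\item $y$ has one unit in every block of $I'$, one unit in $m-c$ of the blocks of $I$, and no other units;
\item $z$ has one unit in every block of $J'$, one unit in $m-c$ of the blocks of $J$, and no other units.
\end{itemize}
Each of the $2m$ units can lie on either wire of its block. This gives $4^m\binom{a}{m-c}\binom{b}{m-c}$ pairs, and it remains to impose \eqref{eq:adm}.

For $j=3(a+c)-1$, the inequality reads $c\le m-c$. Conversely, assume $m\ge2c$. If $j\le3a$, the left side of \eqref{eq:adm} is $0$. If $3a<j\le3(a+2c)$, the left side is at most $c$ and the right side is at least $m-c$. If $j>3(a+2c)$, the right side is $m$. So \eqref{eq:adm} holds for all $j$.
\end{proof}

Write $h_L:=h_{A_{\bi(L)}}$, and recall $F_{a,b,c}$ from \eqref{eq:F}.

\begin{prp}\label{prp:limit}
As $L\to\infty$, the polynomials
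$$4^{-cL}\,h_L\Big(\frac{x}{4\cdot16^L}\Big)$$
converge to $x^cF_{a,b,c}(x)$, uniformly on compact subsets of $\bbC$.
\end{prp}

\begin{proof}
Let $G_L(x):=\sum\eta(y,z)^L(x/4)^m$, where the sum runs over all admissible pairs and $m$ is the size of the pair. By Theorem \ref{thm:flow} and Lemma \ref{lem:powers}, this series converges for $|x|<4\cdot16^L$, and there
\begin{equation}\label{eq:G}
4^{-cL}\,h_L\Big(\frac{x}{4\cdot16^L}\Big)=\Big(1-\frac{x}{4\cdot16^L}\Big)^{n(L)+d}G_L(x).
\end{equation}
By Lemma \ref{lem:extremal}(2), the terms with $\eta=1$ add up to $x^cF_{a,b,c}(x)$. Given $R>0$, choose $L_0$ with $R<4\cdot16^{L_0}$. For $L\ge L_0$ and $|x|\le R$, Lemma \ref{lem:extremal}(1) gives
\begin{equation}\label{eq:error}
|G_L(x)-x^cF_{a,b,c}(x)|\le(27/32)^{L-L_0}\,G_{L_0}(R).
\end{equation}
Since $n(L)$ is linear in $L$, the first factor on the right of \eqref{eq:G} tends to $1$ uniformly on $|x|\le R$.
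\end{proof}

\begin{exm}\label{exm:explicit}
Take $(a,b,c)=(5,8,3)$, so that $d=57$. Then
$$F_{5,8,3}(x)=560x^3+350x^4+56x^5=14x^3(4x^2+25x+40),$$
which has the non-real zero $x_0=(-25+\sqrt{-15})/8$. The circle $|x-x_0|=1/20$ lies in the upper half plane and in the annulus $3<|x|<3.24$. On it we have
$$|x^3F_{5,8,3}(x)|=56\,|x|^6\,|x-x_0|\,|x-\bar x_0|>1.$$
There are at most $\binom{m+56}{m}^2$ admissible pairs of size $m$, so
$$G_0(3.24)\le\Big(\sum_{m\ge0}\binom{m+56}{m}(0.9)^m\Big)^2=10^{114}.$$
Since $(27/32)^{1600}<10^{-118}$, we can apply Rouch\'e's theorem using \eqref{eq:error} with $L_0=0$. It shows that $G_L$ has a zero inside the circle for $L\ge1600$. By \eqref{eq:G}, \emph{$h_L(x)$ has a non-real zero for every $L\ge1600$}.
\end{exm}

\begin{proof}[Proof of Theorem \ref{thm:sector}]
Let $E_k(u):=\sum_{i=0}^ku^i/i!$. By a theorem of Szeg\H{o} \cite{Sz}, the number of zeros of $E_k$ in any fixed open sector tends to infinity with $k$. Choose $k$ so that $E_k$ has at least $N$ zeros in the open sector $S^{-1}=\{1/x\mid x\in S\}$.

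For $a>k$, put $b=2a$ and $c=a-k$. Then
$$\binom{2a}{a}^{-1}\Big(\frac ua\Big)^aF_{a,2a,a-k}\Big(\frac au\Big)
=\sum_{i=0}^k\frac{1}{a^i}\binom ai\frac{\binom{2a}{a-i}}{\binom{2a}{a}}\,u^i,$$
which tends to $E_k(u)$ as $a\to\infty$. By Hurwitz's theorem, we can fix $a$ so that $F_{a,2a,a-k}$ has at least $N$ zeros in $S$. By Proposition \ref{prp:limit} and Hurwitz's theorem again, $h_L(x/(4\cdot16^L))$ has at least $N$ zeros in $S$ for large $L$. As $S$ is closed under positive scaling, so does $h_L(x)$.
\end{proof}

\section{Enumeration of $h$-vectors}

In this section we compute the $h$-vectors of a family of algebras with six simple modules, and then turn to posets.

Let $M_1,M_2,M_3\in\bbN$. Let $U_i$ be a vector space with basis $e_1,\dots,e_{M_i}$, and let $\frn_i\subseteq\End(U_i)$ consist of all maps that send each $e_l$ into $\langle e_{l+1},\dots,e_{M_i}\rangle$. We define the algebra $B=B(M_1,M_2,M_3)$ through its indecomposable projective modules $P_i$ and $P_i'$ for $i=1,2,3$. The non-zero morphism spaces are
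\begin{gather*}
\End(P_i)=\Bbbk\oplus\frn_i,\qquad\End(P_i')=\Bbbk,\qquad\Hom(P_i',P_i)=U_i,\\
\Hom(P_3,P_1)=\Hom(P_3,P_2)=\Bbbk.
\end{gather*}
The only non-zero composites of radical morphisms are the products in $\frn_i$ and the action of $\frn_i$ on $U_i$.

\begin{thm}\label{thm:six}
\leavevmode
\begin{enumerate}
\item The algebra $B(M,M,M)$ is $\tau$-tilting finite, and
$$h_1=M^2+7M+9,\quad h_2=12M^2+32M+27,\quad h_3=M^3+22M^2+50M+38.$$
\item For every $n\ge6$ there is a $\tau$-tilting finite algebra with $n$ simple modules such that $h_2^2<h_1h_3$.
\item If $A$ is $\tau$-tilting finite with at most five simple modules, then $h_A(x)$ is real-rooted, and hence log-concave.
\end{enumerate}
\end{thm}

Write $\theta=\sum_ia_i[P_i]-\sum_it_i[P_i']$. We define integers $j_i,r_i,s_i$ as follows.
\begin{itemize}
\item If $a_i>0$ and $0<t_i\le M_ia_i$, write $t_i=j_ia_i+r_i$ with $0\le j_i<M_i$ and $1\le r_i\le a_i$, and put $s_i=0$.
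\item If $a_i>0$ and $t_i>M_ia_i$, put $j_i=M_i$, $r_i=0$ and $s_i=t_i-M_ia_i$.
\item Otherwise, put $j_i=r_i=0$ and $s_i=|t_i|$.
\end{itemize}
Let $\Gamma_a$ be the quiver with vertices $i$ and $i'$ for $i=1,2,3$. It has an arrow $i'\to i$ whenever $a_i>0$, and an arrow $3\to i$ whenever $i\in\{1,2\}$ and $a_3<0<a_i$. Each component of $\Gamma_a$ is of type $\bbA$. Hence it has a unique representation $V$ with $\Ext^1(V,V)=0$, $\dim V_i=|a_i|$ and $\dim V_{i'}=r_i$. Its orbit is dense, so the maps $V_{i'}\to V_i$ are injective. Let $\lambda(a,r)$ be the number of indecomposable summands of $V$, counted with multiplicity.

\begin{lem}\label{lem:B}
The vector $\theta$ is the $g$-vector of a 2-term presilting complex over $B$ that is a direct sum of $\lambda(a,r)+s_1+s_2+s_3$ indecomposable complexes.
\end{lem}

\begin{proof}
Regard $V_{i'}$ as a subspace of $V_i$, and put
$$K_i:=\big(\langle e_1,\dots,e_{j_i}\rangle\otimes V_i\big)\oplus\big(e_{j_i+1}\otimes V_{i'}\big)\subseteq U_i\otimes V_i,$$
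where the last term is omitted if $r_i=0$. Let $Y(V)$ be the complex with $P_i\otimes V_i$ in degree $0$ or $-1$ according as $a_i>0$ or $a_i<0$, and with $P_i'\otimes K_i$ in degree $-1$. Its differential is given by the inclusions $K_i\subseteq U_i\otimes V_i$ and the maps $V_3\to V_i$. Let $X$ be the direct sum of $Y(V)$ and, for each $i$, of $s_i$ copies of $P_i'[1]$ if $t_i>0$, or of $P_i'$ if $t_i<0$. Then $X$ has $g$-vector $\theta$.

We compute $\Hom(X^{-1},X^0)$ modulo null-homotopic maps. This space has a summand $\Hom(V_3,V_i)$ for each arrow $3\to i$ of $\Gamma_a$, and a summand $\Hom(\Bbbk^{t_i},U_i\otimes V_i)$ whenever $a_i,t_i>0$. If $t_i>M_ia_i$, the differential $\Bbbk^{t_i}\to U_i\otimes V_i$ is onto, so the latter summand is null-homotopic. Otherwise, factoring out the homotopies from $\End(K_i)$ leaves $\Hom(K_i,(U_i\otimes V_i)/K_i)$. The homotopies from $\frn_i\otimes\End(V_i)$ give all maps $e_l\otimes V_i\to e_{l'}\otimes V_i$ with $l<l'$. Factoring these out as well leaves $\Hom(V_{i'},V_i/V_{i'})$.

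Apart from those in $\End(V_i)$, all other homotopies compose to zero with the differential. Thus $\Hom(X,X[1])$ is the cokernel of the natural map
$$\bigoplus_i\End(V_i)\longrightarrow\bigoplus_{i'\to i}\Hom(V_{i'},V_i/V_{i'})\oplus\bigoplus_{3\to i}\Hom(V_3,V_i).$$
This cokernel is $\Ext^1(V,V)=0$, so $X$ is presilting.

With the $j_i$ fixed, $Y(V)$ is additive in $V$. It remains to show that $Y(W)$ is indecomposable for each indecomposable summand $W$ of $V$. Let $\varepsilon$ be an idempotent endomorphism of $Y(W)$. Modulo the radical, it induces idempotents $\varepsilon_i$ on the spaces $W_i$, which commute with the maps $W_3\to W_i$. If $W_{i'}\ne0$, its action on $U_i\otimes W_i$ preserves both $K_i$ and $\langle e_l\mid l>j_i\rangle\otimes W_i$. Their intersection is $e_{j_i+1}\otimes W_{i'}$, so $\varepsilon_i$ preserves $W_{i'}$. We obtain an idempotent endomorphism of $W$. Replacing $\varepsilon$ by $1-\varepsilon$ if necessary, we may assume that all $\varepsilon_i$ vanish. Then $\varepsilon$ acts on each $K_i$ through $\frn_i\otimes\End(W_i)$, hence nilpotently, and hence as zero. So $\varepsilon$ lies in the radical, and $\varepsilon=0$.
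\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
(1) The number of summands in Lemma \ref{lem:B} equals $1$ for only finitely many $\theta$, so Lemma \ref{lem:count} applies. Summing first over the $t_i$, we obtain
\begin{equation}\label{eq:multi}
\frac{h_B(x)}{(1-x)^6}=\sum_{a\in\bbZ^3}\ \sum_{0\le r_i\le\max(a_i,0)}x^{\lambda(a,r)}\prod_{i:\,r_i=0}\frac{1+x}{1-x}\prod_{i:\,r_i>0}M_i.
\end{equation}
Thus $h_B(x)$ is a polynomial of degree at most one in each $M_i$. Put $q:=1+x$.

The terms of \eqref{eq:multi} containing $M_3$ have $a_3>0$. For them $\Gamma_a$ has no arrow $3\to i$, and $\lambda(a,r)=|a_1|+|a_2|+a_3$. Their sum factors, and shows that the coefficient of $M_3$ in $h_B(x)$ is $x(q^2+M_1x)(q^2+M_2x)$.

If $M_3=0$ and $M_1,M_2\in\{0,1\}$, then $B$ is the product of a semisimple algebra and a path algebra of type $\bbA_{3+M_1+M_2}$. The $h$-polynomials of types $\bbA_3$, $\bbA_4$ and $\bbA_5$ are the Narayana polynomials
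$$q^3+3xq,\qquad q^4+6xq^2+2x^2,\qquad q^5+10xq^3+10x^2q.$$
These values determine the part of $h_B(x)$ that is free of $M_3$. Altogether,
\begin{align*}
h_B(x)={}&q^6+(3+3M_1+3M_2+M_1M_2)\,xq^4+(2M_1+2M_2+6M_1M_2)\,x^2q^2\\
&+M_3\,x(q^2+M_1x)(q^2+M_2x).
\end{align*}
For $M_1=M_2=M_3=M$ this is
$$q^6+(M^2+7M+3)\,xq^4+(8M^2+4M)\,x^2q^2+M^3x^3,$$
and expanding gives the formulas.

(2) The $h$-polynomial of $B(M,M,M)\times\Bbbk^{n-6}$ is $(1+x)^{n-6}h_B(x)$. As $M\to\infty$, its coefficients satisfy $h_1\sim M^2$, $h_2=O(M^2)$ and $h_3\sim M^3$. Hence $h_2^2<h_1h_3$ for large $M$. For instance, $n=6$ and $M=200$ give $(h_1,h_2,h_3)=(41409,\,486427,\,8890038)$.

(3) The complex $\Delta(A)$ is a flag sphere of dimension at most four. The $h$-polynomial of such a sphere is real-rooted by a theorem of Gal \cite{Ga}.
\end{proof}

We close with the application to posets. For a finite poset $Q$, let $Z_Q(m)$ be the number of order-preserving maps $Q\to\{0,1,\dots,m\}$. By Stanley's theory of $P$-partitions \cite[Section 3.15]{St}, the polynomial $W_Q(x)$ of the introduction satisfies
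\begin{equation}\label{eq:W}
\sum_{m\ge0}Z_Q(m)x^m=\frac{W_Q(x)}{(1-x)^{\#Q+1}}.
\end{equation}

Given a word $\bi$, let $c_j(v)$ be the number of occurrences of the letter $j$ among $i_1,\dots,i_v$. Let $Q_\bi$ be the set of pairs $(j,k)$ with $1\le j<d$ and $0\le k\le c_j(n)$. We give it the partial order generated by
$$(j,c_j(v))<(j+1,c_{j+1}(v))\qquad(1\le j<d-1,\ 0\le v\le n).$$
This is a case of the duality between planar flow polytopes and order polytopes in \cite{MMS}.

\begin{thm}\label{thm:poset}
The poset $Q_\bi$ is graded, and $W_{Q_\bi}(x)=h_{A_\bi}(x)$. Consequently, for every open sector $S$ and every $N\ge1$, there is a graded poset $Q$ such that $W_Q(x)$ has at least $N$ zeros in $S$. The words of Example \ref{exm:explicit} give explicit graded posets for which $W_Q(x)$ is not real-rooted.
\end{thm}

\begin{proof}
Each generating relation raises the first coordinate by one. Every element has the form $(j,c_j(v))$ for some $v$. So it is covered by some element if $j<d-1$, and it covers some element if $j>1$. Hence every maximal chain has $d-1$ elements, and $Q_\bi$ is graded.

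In a flow of size $m$, the partial sum $y^v_1+\dots+y^v_j$ can change in step $v$ only if $j=i_v$. Therefore
$$f(j,c_j(v)):=y^v_1+\dots+y^v_j$$
is a well-defined order-preserving map $Q_\bi\to\{0,\dots,m\}$. Conversely, let $f$ be such a map. For each $v$, take $y^v$ to be the vector of successive differences of
$$0\le f(1,c_1(v))\le\dots\le f(d-1,c_{d-1}(v))\le m.$$
This defines a flow of size $m$, and the two constructions are mutually inverse. Thus $Z_{Q_\bi}(m)=Z_\bi(m)$.

Since $\#Q_\bi+1=n+d$, comparing \eqref{eq:W} with Theorem \ref{thm:flow} gives $W_{Q_\bi}(x)=h_{A_\bi}(x)$. The remaining claims follow from Theorem \ref{thm:sector} and Example \ref{exm:explicit}.
\end{proof}

\begin{thebibliography}{AHIKM}

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama, I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem[AHIKM]{AHIKM} T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, Y.~Mizuno, \emph{Fans and polytopes in tilting theory I: Foundations}, arXiv:2203.15213.

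\bibitem[AMN]{AMN} H.~Asashiba, Y.~Mizuno, K.~Nakashima, \emph{Simplicial complexes and tilting theory for Brauer tree algebras}, J. Algebra 551 (2020), 119--153.

\bibitem[vB+]{vB} M.~von Bell, B.~Braun, K.~Bruegge, D.~Hanely, Z.~Peterson, K.~Serhiyenko, M.~Yip, \emph{Triangulations of flow polytopes, ample framings, and gentle algebras}, Selecta Math. (N.S.) 30 (2024).

\bibitem[Br1]{Br1} P.~Br\"and\'en, \emph{Counterexamples to the Neggers--Stanley conjecture}, Electron. Res. Announc. Amer. Math. Soc. 10 (2004), 155--158.

\bibitem[Br2]{Br2} P.~Br\"and\'en, \emph{Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture}, Electron. J. Combin. 11 (2004/06), no.~2, R9.

\bibitem[DKK]{DKK} V.~I.~Danilov, A.~V.~Karzanov, G.~A.~Koshevoy, \emph{Coherent fans in the space of flows in framed graphs}, Proceedings of FPSAC 2012, 481--490.

\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama, G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN 2019, 852--892.

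\bibitem[Ga]{Ga} \'S.~R.~Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. 34 (2005), 269--284.

\bibitem[MMS]{MMS} K.~M\'esz\'aros, A.~H.~Morales, J.~Striker, \emph{On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope}, Discrete Comput. Geom. 62 (2019), 128--163.

\bibitem[Mi]{Mi} Y.~Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. 277 (2014), 665--690.

\bibitem[Ne]{Ne} J.~Neggers, \emph{Representations of finite partially ordered sets}, J. Combin. Inform. System Sci. 3 (1978), 113--133.

\bibitem[Pl]{Pl} P.-G.~Plamondon, \emph{$\tau$-tilting finite gentle algebras are representation-finite}, Pacific J. Math. 302 (2019), 709--716.

\bibitem[RW]{RW} V.~Reiner, V.~Welker, \emph{On the Charney--Davis and Neggers--Stanley conjectures}, J. Combin. Theory Ser. A 109 (2005), 247--280.

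\bibitem[St]{St} R.~P.~Stanley, \emph{Enumerative combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\bibitem[Ste]{Ste} J.~R.~Stembridge, \emph{Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge}, Trans. Amer. Math. Soc. 359 (2007), 1115--1128.

\bibitem[Sz]{Sz} G.~Szeg\H{o}, \emph{\"Uber eine Eigenschaft der Exponentialreihe}, Sitzungsber. Berlin. Math. Ges. 23 (1924), 50--64.

\end{thebibliography}

\end{document}
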